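\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A short proof of the strict inequality in the constant scalar
curvature and constant boundary mean curvature problem}
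\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X. Chen and L. Sun showed that a Yamabe-type constant $Y_{a,b}$ of a compact
manifold with boundary is smaller than that of the hemisphere, provided that
either the conformal curvature has low vanishing order at a boundary point or an
associated mass is positive. We give a short proof of this theorem in all
dimensions $n\geq 3$, with explicit test functions. In the first case we choose
the boundary point so that the metric has a very simple leading term, and we
shear the standard bubble along the boundary. The sign of the energy then comes
from a one-dimensional Hardy identity. In the second case a large standard bubble
suffices.

\medskip
{\bf 2020 MSC:} Primary 53C21, 35J65; Secondary 53C18, 58J05.
\end{abstract}

\section{Introduction}

Let $(M,g_0)$ be a smooth compact Riemannian manifold of dimension $n\geq3$ with
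nonempty boundary. The Yamabe problem on $M$ asks for a conformal metric whose
scalar curvature and boundary mean curvature are both constant. With
$c_n=\frac{4(n-1)}{n-2}$, one looks for a positive solution of
\begin{equation}\label{eq:problem}
\begin{cases}
-c_n\Delta_{g_0}u+R_{g_0}u=\lambda_1u^{\frac{n+2}{n-2}}&\text{in }M,\\[1mm]
\frac{2}{n-2}\frac{\pa u}{\pa\nu_{g_0}}+h_{g_0}u=\lambda_2u^{\frac{n}{n-2}}
&\text{on }\pa M,
\end{cases}
\end{equation}
where $\lambda_1,\lambda_2\in\R$, $\nu_{g_0}$ is the outward unit normal, and the
mean curvature $h_{g_0}$ is the average of the principal curvatures. For
$\lambda_2=0$ see \cite{Escobar92a,BC}, and for $\lambda_1=0$ see
\cite{Escobar92b,Marques05,Marques07,Almaraz10,SChen}. The case
$\lambda_1\lambda_2\neq0$ was studied by Escobar \cite{Escobar96}, Han and Li
\cite{HL99,HL00}, Chen and Sun \cite{CS}, and Chen, Ruan and Sun \cite{CRS}.

To state the result we recall the relevant invariants. Put
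\begin{gather*}
E_g[u]=\int_M\big(c_n|\nabla u|_g^2+R_gu^2\big)d\mu_g
+2(n-1)\int_{\pa M}h_gu^2d\sigma_g,\\
\V_g[u]=\int_M|u|^{\frac{2n}{n-2}}d\mu_g,\qquad
\Sa_g[u]=\int_{\pa M}|u|^{\frac{2(n-1)}{n-2}}d\sigma_g .
\end{gather*}
For $a,b>0$, the number
\[
Y_{a,b}(M,\pa M)=\inf_{0\not\equiv u\in H^1(M)}
\frac{E_g[u]}{a\,\V_g[u]^{\frac{n-2}{n}}+2(n-1)b\,\Sa_g[u]^{\frac{n-2}{n-1}}}
\]
is independent of $g\in[g_0]$. The same formula with $(a,b)=(1,0)$ defines the
Yamabe constant $Y(M,\pa M)$.

\begin{definition}\label{def:mass}
A manifold $(N,g)$ with non-compact boundary is \emph{asymptotically flat of
order $p$} if the complement of a compact set is identified with the exterior of
the unit half-ball in $\Rn=\{y^n\geq0\}$, and
$\pa^j(g-\delta)=O(|y|^{-p-j})$ there for $j=0,1,2$. If $p>\frac{n-2}2$ and
$R_g$, $h_g$ are integrable, its \emph{mass} is
\[
m(g)=\lim_{R\to\infty}\bigg[
\int_{\{|y|=R,\,y^n>0\}}\sum_{i,j=1}^n(\pa_jg_{ij}-\pa_ig_{jj})\frac{y^i}{|y|}
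+\int_{\{|y|=R,\,y^n=0\}}\sum_{\alpha=1}^{n-1}g_{n\alpha}\frac{y^\alpha}{|y|}\bigg].
\]
\end{definition}

Let $d=[(n-2)/2]$. Denote by $W_{g_0}$ the Weyl tensor of $M$ and by
$\mathring\pi_{g_0}$ the trace-free second fundamental form of $\pa M$. Let $\Z$
be the conformally invariant set of points $x_0\in\pa M$ at which
\[
|W_{g_0}|=o\big(\mathrm{dist}(\cdot,x_0)^{d-2}\big)\ \text{ in }M,\qquad
|\mathring\pi_{g_0}|=o\big(\mathrm{dist}(\cdot,x_0)^{d-1}\big)\ \text{ on }\pa M .
\]
Suppose that $Y(M,\pa M)>0$ and $x_0\in\Z$. Let $g_{x_0}\in[g_0]$ be the metric of
conformal Fermi coordinates at $x_0$ \cite{Marques05}. Let $G_{x_0}$ be the
Green's function of its conformal Laplacian, with the conformal boundary
condition and with pole $x_0$. Then $\bar g_{x_0}=G_{x_0}^{4/(n-2)}g_{x_0}$ is a
scalar-flat metric with minimal boundary on $M\setminus\{x_0\}$. It is
asymptotically flat of order greater than $\frac{n-2}{2}$
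\cite[Proposition 3.12]{Almaraz15}, which gives a meaning to the hypothesis on
$m(\bar g_{x_0})$ below. The following is the main theorem of \cite{CS}.

\begin{theorem}\label{thm:main}
Let $(M,g_0)$ be a smooth compact Riemannian manifold of dimension $n\geq3$ with
boundary, and let $a,b>0$. When $Y(M,\pa M)>0$, assume that $\Z\neq\pa M$ or that
$m(\bar g_{x_0})>0$ for some $x_0\in\Z$. Then
\[
Y_{a,b}(M,\pa M)<Y_{a,b}(S^n_+,S^{n-1}).
\]
\end{theorem}

The statement in \cite{CS} also assumes that $M$ is not conformal to the
hemisphere; this will not be needed. The strict inequality yields a minimizer,
and hence a solution of \eqref{eq:problem} \cite[Theorem 1.1]{CS}. Positivity of
the mass is the subject of \cite{ABL}; for arbitrary dimensions see \cite{BW} and
the discussion in \cite{GKMW2}.

The proof in \cite{CS} follows the method of Brendle \cite{Brendle07}, as adapted
to boundaries in \cite{BC,SChen,Almaraz15}. It treats the whole Taylor polynomial
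of the metric at an arbitrary boundary point. One solves a weighted elliptic
system for a vector field, corrects the bubble by this field, and writes the
second variation as a sum of squares. One then proves that the squares control
the Taylor coefficients, and glues the corrected bubble to the Green's function.
None of these steps occurs in our proof, which rests on three observations.

\begin{enumerate}
\item[(1)] We are free to choose the point. If $\Z\neq\pa M$, then at a suitable
boundary point the leading term of the metric is $2t^kA+P(x)$. Here $t$ is the
distance to the boundary, $A$ is a \emph{constant} trace-free matrix, and $P$
comes from the Weyl tensor of $\pa M$ and can only lower the energy.
\item[(2)] We compose the standard bubble with $(x,t)\mapsto(e^{t^kA/2}x,t)$. This
map preserves volume and fixes the boundary, so it does not affect the
denominator. The change in energy is an integral in $t$ alone, whose sign is
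given by completing a square. Dimension four needs one more explicit term.
\item[(3)] In the positive mass case we use a large bubble in the given asymptotic
chart. Only the first variation in the metric matters, and it converges to a
negative multiple of the mass.
\end{enumerate}

Several ingredients have precedents. To first order, the shear in (2) adds a
multiple of $t^k(x\cdot Ax)U^{n/(n-2)}$ to the bubble $U$. For $k=1,2$, explicit
corrections of this type were used by Marques \cite{Marques07}, Almaraz
\cite{Almaraz10}, and Chen, Ruan and Sun \cite{CRS}; these are the closest earlier
constructions. Generating a correction by a vector field is Brendle's idea
\cite{Brendle07}, and the cancellation of the terms linear in the metric is also
taken from there. Lemma \ref{lem:collar} is a variant of Marques' conformal Fermi
coordinates. Observation (3) follows Lee and Parker's version \cite{LP} of
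Schoen's argument \cite{Schoen}, combined with the first variation formula for the
total scalar plus mean curvature (see \cite{ABL}). The second variation for
polynomial metric perturbations has recently been analysed in \cite{GKMW1,GKMW2}
in connection with compactness. Flows and compactness theorems require estimates
at every boundary point, and our argument does not supply those. What we add is
the reduction (1) and the uniform treatment (2) of all orders $k$.

Section \ref{sec:prelim} recalls the standard bubble and Escobar's sharp
inequality on the half-space. In Section \ref{sec:point} we choose the boundary
point and the coordinates. In Section \ref{sec:test} we construct the test
functions and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We write $y=(x,t)\in\R^{n-1}\times[0,\infty)=\Rn$ and $B_\rho^+=\{y\in\Rn:|y|<\rho\}$.
Greek indices run from $1$ to $n-1$, Latin indices from $1$ to $n$, and repeated
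indices are summed. Norms and derivatives without a subscript are Euclidean. For
a smooth tensor near the origin, $O(|y|^j)$ means vanishing to order $j$, so such
expansions may be differentiated. The positive constants $c,C$ do not depend on
the scale of the bubble.
\end{convention}

For $\tau>0$ and $\e>0$, the standard bubble is
\[
U_\e=\Big(\frac{\e}{D_\e}\Big)^{\frac{n-2}2},\qquad
D_\e=\e^2+|x|^2+(t+\tau\e)^2,\qquad U=U_1 .
\]
It satisfies $|\nabla^jU_\e|\leq C\e^{\frac{n-2}2}(\e+|y|)^{2-n-j}$ and
\begin{equation}\label{eq:bubble}
-\Delta U_\e=n(n-2)U_\e^{\frac{n+2}{n-2}}\ \text{ in }\Rn,\qquad
-\pa_tU_\e=(n-2)\tau U_\e^{\frac n{n-2}}\ \text{ on }\R^{n-1}.
\end{equation}
Differentiating $U_\e^2=\e^{n-2}D_\e^{2-n}$ twice gives
\begin{equation}\label{eq:einstein}
\begin{split}
\pa_i\pa_j(U_\e^2)-\Delta(U_\e^2)\delta_{ij}
={}&c_n\Big(\pa_iU_\e\pa_jU_\e-\frac12|\nabla U_\e|^2\delta_{ij}\Big)\\
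&+2(n-1)(n-2)U_\e^{\frac{2n}{n-2}}\delta_{ij}.
\end{split}
\end{equation}

Fix $a,b>0$ and put
\[
\Phi(\V,\Sa)=Y_{a,b}(S^n_+,S^{n-1})
\Big(a\V^{\frac{n-2}n}+2(n-1)b\,\Sa^{\frac{n-2}{n-1}}\Big).
\]
Our goal is to find $g\in[g_0]$ and $u$ such that
\begin{equation}\label{eq:goal}
E_g[u]<\Phi\big(\V_g[u],\Sa_g[u]\big).
\end{equation}
The value of the constant for the hemisphere is classical.

\begin{theorem}[Escobar {\cite[Theorem 3.3]{Escobar90}}]\label{thm:escobar}
The constant $Y_{a,b}(S^n_+,S^{n-1})$ is positive, and on the Euclidean half-space
$\Phi(\V_\delta[u],\Sa_\delta[u])\leq E_\delta[u]$ for all
$u\in L^{2n/(n-2)}(\Rn)$ with $\nabla u\in L^2(\Rn)$. There is $\tau>0$ for which
the functions $U_\e$ give equality.
\end{theorem}

We fix this $\tau$ and write $E_*,\V_*,\Sa_*$ for $E_\delta[U_\e]$,
$\V_\delta[U_\e]$, $\Sa_\delta[U_\e]$, which do not depend on $\e$. Comparing the
Euler--Lagrange equation of the minimizer $U$ with \eqref{eq:bubble}, we find that
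at the point $(\V_*,\Sa_*)$
\begin{equation}\label{eq:Phi}
\Phi=E_*,\qquad \frac{\pa\Phi}{\pa\V}=4(n-1)(n-2),\qquad
\frac{\pa\Phi}{\pa\Sa}=4(n-2)\tau .
\end{equation}

\section{Choice of the boundary point}\label{sec:point}

\begin{lemma}\label{lem:collar}
Let $\gamma$ be a metric on $\pa M$ conformal to the one induced by $g_0$. There
is $g\in[g_0]$ which in a collar of $\pa M$ has the form $g=dt^2+\gamma_t$, with
$\gamma_0=\gamma$ and $\det\gamma_t=(1+O(t^n))\det\gamma$.
\end{lemma}

\begin{proof}
We may assume that $g_0$ induces $\gamma$. In this proof $\nabla$, $\dv$ and
$|\cdot|$ refer to $g_0$, and $r$ is the $g_0$-distance to $\pa M$. We look for
$t=r+\sum_{j=2}^nf_jr^j$, with $f_j\in C^\infty(\pa M)$, such that
\[
\dv\big(|\nabla t|^{n-2}\nabla t\big)=O(r^{n-1}).
\]
Adding the term $f_jr^j$ changes the left side by
$(n-1)j(j-1)f_jr^{j-2}+O(r^{j-1})$, so $f_2,\dots,f_n$ can be chosen one after
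another. Let $g=|\nabla t|^2g_0$ near $\pa M$. Then $g$ induces $\gamma$ and
$|dt|_g=1$. Thus $t$ is the $g$-distance to $\pa M$, and
\[
\pa_t\log\sqrt{\det\gamma_t}=\Delta_gt
=|\nabla t|^{-n}\dv\big(|\nabla t|^{n-2}\nabla t\big)=O(t^{n-1}).\qedhere
\]
\end{proof}

We shall use conformal normal coordinates on the boundary \cite[Theorem 5.1]{LP}.
Given a point of $\pa M$, one can choose $\gamma$ so that its Ricci tensor
vanishes at that point and $\det\gamma=1+O(|x|^n)$ in normal coordinates centered
there.

\begin{proposition}\label{prop:normal}
Suppose that $\Z\neq\pa M$. Then $n\geq4$, and there are a metric $g\in[g_0]$,
coordinates $(x,t)$ centered at a boundary point, and an integer $1\leq k\leq d$
such that
\begin{equation}\label{eq:normal}
\begin{gathered}
g=dt^2+(e^H)_{\alpha\beta}\,dx^\alpha dx^\beta+O(|y|^n),\qquad \tr H=0,\\
H=2t^kA+P(x)+O(|y|^{k+1}).
\end{gathered}
\end{equation}
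Here $A$ and $P$ are symmetric, trace-free and not both zero, and $A$ is constant.
The matrix $P$ vanishes unless $k=2$. Its entries are quadratic forms with
$P_{\alpha\beta}x^\beta=0$ and $\pa_\beta P_{\alpha\beta}=0$.
\end{proposition}

\begin{proof}
If $n=3$ then $d=0$ and $\Z=\pa M$, so $n\geq4$. In each case below we choose
$\gamma$ and boundary coordinates with $\det\gamma=1+O(|x|^n)$. We take $g$ from
Lemma \ref{lem:collar} and let $H$ be the trace-free part of $\log\gamma_t$. This
gives the first line of \eqref{eq:normal}.

\emph{Case 1: $\pa M$ has a non-umbilic point.} Use conformal normal coordinates
there. Then $H=-2t\,\mathring\pi_g(0)+O(|y|^2)$, and we take $k=1$, $P=0$.

Suppose from now on that $\pa M$ is umbilic. As $h_g=0$, this means that
$\pa_t\gamma_t=0$ at $t=0$. The condition on $W_{g_0}$ in the definition of $\Z$
is automatic when $d=1$, so $d\geq2$ and $n\geq6$.

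\emph{Case 2: the Weyl tensor $\overline W$ of $\pa M$ is nonzero at some point.}
In conformal normal coordinates there, $\gamma=\delta+P+O(|x|^3)$ with
$P_{\alpha\beta}=-\frac13\overline W_{\alpha\lambda\beta\mu}(0)x^\lambda x^\mu\neq0$.
The required properties of $P$ follow from the symmetries of $\overline W$. Since
$\gamma_t=\gamma+O(t^2)$, \eqref{eq:normal} holds with $k=2$ and some $A$.

\emph{Case 3: $\overline W\equiv0$.} Since $\dim\pa M\geq4$, the boundary is
locally conformally flat by the Weyl--Schouten theorem. Take
$x_0\in\pa M\setminus\Z$, and choose $\gamma=\delta$ in coordinates near $x_0$. If
$\gamma_t=\delta+O(t^{d+1})$ held in a neighborhood of $x_0$, we would have
$W_g=O(t^{d-1})$ there, and so $x_0\in\Z$. Hence
\[
\gamma_t=\delta+2t^kA(x)+O(t^{k+1})
\]
for some $1\leq k\leq d$ and some $A(x)\not\equiv0$. This matrix is trace-free
because $\det\gamma_t=1+O(t^n)$. Translate the origin to a point where
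$A(x)\neq0$. Then \eqref{eq:normal} holds with $A=A(0)$ and $P=0$.
\end{proof}

\section{Construction of test functions}\label{sec:test}

\subsection{The sheared bubble}

In this subsection we assume $\Z\neq\pa M$ and use Proposition \ref{prop:normal}.
Let $\Theta(x,t)=(e^{-t^kA/2}x,t)$ and $\hat g=\Theta^*(dt^2+e^H)$. Explicitly,
\[
\hat g=dt^2+(e^K)_{\alpha\beta}(dx^\alpha-X^\alpha dt)(dx^\beta-X^\beta dt),
\qquad X=\frac k2t^{k-1}Ax,
\]
where $e^K=e^{-t^kA/2}\,e^{H\circ\Theta}\,e^{-t^kA/2}$. In particular
\begin{equation}\label{eq:K}
\tr K=0,\qquad K=t^kA+P+O(|y|^{k+1}).
\end{equation}
The volume and area elements of $\hat g$ are Euclidean, and
\begin{equation}\label{eq:grad}
|\nabla u|^2_{\hat g}=(\pa_tu+X\cdot\nabla_xu)^2
+(e^{-K})_{\alpha\beta}\pa_\alpha u\,\pa_\beta u .
\end{equation}

Since $\det e^H=1$, all the slices $\{t=\text{const}\}$ are minimal. So
$h_{\hat g}=0$, and the Gauss and Riccati equations give
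$R_{\hat g}=R_{e^K}-|\pi|^2_{\hat g}$. Here $R_{e^K}$ is the scalar curvature of
the slice and $\pi$ is its second fundamental form. From \eqref{eq:normal} we get
$|\pi|_{\hat g}^2=k^2t^{2k-2}|A|^2+O(|y|^{2k-1})$. For trace-free $K$, the
standard second-order expansion of scalar curvature (see \cite{Brendle08}) reads
\begin{align*}
R_{e^K}={}&\pa_\alpha\pa_\beta K_{\alpha\beta}
-\pa_\alpha(K_{\alpha\beta}\pa_\mu K_{\beta\mu})
+\frac12\pa_\alpha K_{\alpha\beta}\pa_\mu K_{\beta\mu}-\frac14|\nabla_xK|^2\\
&+O\big(|K|^2|\nabla_x^2K|+|K||\nabla_xK|^2\big).
\end{align*}
By \eqref{eq:K} we have $\pa_\mu K_{\beta\mu}=O(|y|^k)$, and therefore
\begin{equation}\label{eq:R}
R_{\hat g}=\pa_\alpha\pa_\beta K_{\alpha\beta}-\frac14|\nabla P|^2
-k^2t^{2k-2}|A|^2+O(|y|^{2k-1}).
\end{equation}

Fix a small $\rho\in(0,\frac12)$ and a smooth radial function $0\leq\chi\leq1$,
equal to $1$ on $B_\rho^+$ and supported in $B^+_{2\rho}$. Our test function is
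\[
u_\e=\chi U_\e,\qquad \e\to0 .
\]
Its gain in energy will have the size
\[
\theta_\e=
\begin{cases}
\e^{2k}&\text{if }2k<n-2,\\
\e^{2k}\log(1/\e)&\text{if }2k=n-2.
\end{cases}
\]
The errors are controlled by the elementary estimates
\begin{equation}\label{eq:errors}
\e^{n-2}=o(\theta_\e),\qquad
\int_{B_1^+}\big(|y|^{2k+1}|\nabla U_\e|^2+|y|^{2k-1}U_\e^2\big)dy=o(\theta_\e).
\end{equation}
Indeed, the integral is at most $C\e^{n-2}\int_0^1(\e+r)^{2k+2-n}dr$.

\begin{proposition}\label{prop:energy}
Let $s=\sqrt{1+(t+\tau)^2}$. There is $\kappa=\kappa(n)>0$ such that
\begin{align*}
E_{\hat g}[u_\e]\leq E_*&-\frac14\int_{B_\rho^+}|\nabla P|^2U_\e^2\,dy\\
&-\frac\kappa2|A|^2\e^{2k}\int_0^{1/\e}s^{3-n}t^{2k-2}
\Big(k-\frac t{t+\tau}\Big)^2dt+o(\theta_\e).
\end{align*}
\end{proposition}

\begin{proof}
Insert \eqref{eq:grad}, \eqref{eq:R} and
$e^{-K}=I-K+\frac12(t^kA+P)^2+O(|y|^{2k+1})$ into $E_{\hat g}[u_\e]$. The region
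$|y|\geq\rho$ contributes $O(\e^{n-2})$ to every term. After integration by parts
in $x$, the terms linear in $K$ become
\[
\int_{\Rn}K_{\alpha\beta}\big(\pa_\alpha\pa_\beta(u_\e^2)
-c_n\pa_\alpha u_\e\pa_\beta u_\e\big)dy .
\]
The integrand vanishes on $B_\rho^+$, by \eqref{eq:einstein} and $\tr K=0$. Since
$u_\e$ is radial in $x$, we have $P\nabla_xu_\e=0$. For the same reason, and
because $\tr A=0$, the cross term $\pa_tu_\e\,X\cdot\nabla_xu_\e$ has integral
zero. With \eqref{eq:errors}, this leaves
\[
E_{\hat g}[u_\e]=E_*-\frac14\int_{B_\rho^+}|\nabla P|^2U_\e^2\,dy
+\int_{B_\rho^+}F_\e\,dy+o(\theta_\e),
\]
where
\[
F_\e=\frac{c_n}2t^{2k}|A\nabla_xU_\e|^2
+k^2t^{2k-2}\Big(\frac{c_n}4(Ax\cdot\nabla_xU_\e)^2-|A|^2U_\e^2\Big).
\]
On the part of the slab $\{0<t<1\}$ outside $B_\rho^+$ we have
$|F_\e|\leq C\e^{n-2}|y|^{4-2n}$. This is integrable there because $n\geq4$. So we
may integrate over the slab instead, and rescaling gives
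\[
\int_{B_\rho^+}F_\e\,dy=\e^{2k}\int_0^{1/\e}\!\!\int_{\R^{n-1}}F_1\,dx\,dt+O(\e^{n-2}).
\]

On each slice $U=(s^2+|x|^2)^{\frac{2-n}2}$. Euler's beta integral gives
$\int U^2dx=\kappa s^{3-n}$ and
\[
\int|\nabla_xU|^2dx=\frac{(n-2)(n-3)}{4s^2}\,\kappa s^{3-n},\qquad
\int|x|^2|\nabla_xU|^2dx=\frac{(n-2)(n+1)}4\,\kappa s^{3-n}.
\]
Over the unit sphere of $\R^{n-1}$, the averages of $|A\omega|^2$ and
$(\omega\cdot A\omega)^2$ are $\frac{|A|^2}{n-1}$ and $\frac{2|A|^2}{(n-1)(n+1)}$.
Hence, with $f=t^k$,
\[
\int_{\R^{n-1}}F_1\,dx
=\kappa|A|^2s^{3-n}\Big(\frac{n-3}2\,\frac{f^2}{s^2}+\frac12(f')^2-(f')^2\Big).
\]
Since $s'=(t+\tau)/s$, we have the Hardy-type identity
\begin{equation}\label{eq:hardy}
s^{3-n}\Big((f')^2-(n-3)\frac{f^2}{s^2}\Big)
=s^{3-n}\Big(f'-\frac f{t+\tau}\Big)^2+\Big(\frac{s^{3-n}f^2}{t+\tau}\Big)'.
\end{equation}
The last term has nonnegative integral over $(0,1/\e)$, because $f(0)=0$. The
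assertion follows.
\end{proof}

\begin{proposition}\label{prop:local}
If $\Z\neq\pa M$, then $Y_{a,b}(M,\pa M)<Y_{a,b}(S^n_+,S^{n-1})$.
\end{proposition}

\begin{proof}
We shall find functions $w_\e$ supported in $B_{2\rho}^+$, with
$|w_\e|+(\e+|y|)|\nabla w_\e|\leq CU_\e$, such that for small $\e$
\begin{equation}\label{eq:want}
E_{\hat g}[w_\e]\leq E_*-c\theta_\e,\qquad
\V_{\hat g}[w_\e]\geq\V_*-C\e^n,\qquad
\Sa_{\hat g}[w_\e]\geq\Sa_*-C\e^{n-1}.
\end{equation}
This is enough. Indeed, $\Theta^*g-\hat g=O(|y|^n)$, so the scalar curvatures of
these metrics differ by $O(|y|^{n-2})$ and their mean curvatures by
$O(|y|^{n-1})$. Replacing $\hat g$ by $\Theta^*g$ therefore changes the three
functionals by $O(\e^{n-2})=o(\theta_\e)$. By \eqref{eq:Phi}, the function
$w_\e\circ\Theta^{-1}$, extended by zero, then satisfies \eqref{eq:goal}.

\emph{Dimension $n\geq5$.} Take $w_\e=u_\e$. The last two inequalities in
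\eqref{eq:want} hold because the volume and area elements are Euclidean. For the
first we use Proposition \ref{prop:energy}. If $P\neq0$, then $|\nabla P|^2$ is a
nonzero homogeneous polynomial of degree $2k-2$, and so
$\int_{B_\rho^+}|\nabla P|^2U_\e^2\geq c\theta_\e$. Otherwise $A\neq0$. The
integrand of the $t$-integral is positive, which suffices when $2k<n-2$. When
$2k=n-2$ we have $k\geq2$, so this integrand is at least $c/t$ for $t\geq1$. This
supplies the logarithm.

\emph{Dimension $n=4$.} Now $k=1$, $P=0$, $A\neq0$ and
$\theta_\e=\e^2\log(1/\e)$. Proposition \ref{prop:energy} gives
$E_{\hat g}[u_\e]\leq E_*+o(\theta_\e)$. For a small constant $\eta>0$, put
\[
w_\e=u_\e-\eta v_\e,\qquad v_\e=\chi\,\e\,(x\cdot Ax)D_\e^{-3/2}.
\]
The function $v_\e$ has mean zero on each sphere
$\{|x|=\text{const},\,t=\text{const}\}$, and $u_\e$ is constant on these spheres.
So $\int_{\Rn}\nabla u_\e\cdot\nabla v_\e=0$. Also, by Jensen's inequality on the
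spheres, $\V_{\hat g}[w_\e]\geq\V_{\hat g}[u_\e]$ and
$\Sa_{\hat g}[w_\e]\geq\Sa_{\hat g}[u_\e]$.

From $|\nabla^jv_\e|\leq C\e(\e+|y|)^{-1-j}$ we get
$E_{\hat g}[v_\e]\leq C\theta_\e$. In the bilinear form $E_{\hat g}(u_\e,v_\e)$,
the scalar curvature term and the $O(|y|^2)$ terms of \eqref{eq:grad} are bounded
by $C\e^2|y|^{-3}$, which is integrable. Hence
\[
E_{\hat g}(u_\e,v_\e)=6\int_{\R^4_+}J\cdot\nabla v_\e\,dy+O(\e^2),
\]
where
\[
J=\Big(-tA\nabla_xU_\e+\frac12\pa_tU_\e\,Ax,\ \frac12Ax\cdot\nabla_xU_\e\Big)
=\frac{\e}{D_\e^{2}}\big((t-\tau\e)Ax,\ -x\cdot Ax\big).
\]
We have $\dv J=8\tau\e^2(x\cdot Ax)D_\e^{-3}$, so $\int|v_\e\dv J|\,dy=O(\e^2)$.
Integration by parts now gives
\[
E_{\hat g}(u_\e,v_\e)=6\e^2\int_{\{t=0\}}\chi\,(x\cdot Ax)^2D_\e^{-7/2}dx+O(\e^2)
\geq c\theta_\e .
\]
Thus $E_{\hat g}[w_\e]\leq E_*-(2c\eta-C\eta^2)\theta_\e+o(\theta_\e)$, and
\eqref{eq:want} holds once $\eta$ is fixed small enough.
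\end{proof}

\subsection{A large bubble and the mass}

\begin{proposition}\label{prop:mass}
Let $x_0\in\pa M$, and let $g$ be a metric on $N=M\setminus\{x_0\}$ conformal to
$g_0$, with $R_g=0$ and $h_g=0$. If $(N,g)$ is asymptotically flat of order
$p>\frac{n-2}2$ and $m(g)>0$, then $Y_{a,b}(M,\pa M)<Y_{a,b}(S^n_+,S^{n-1})$.
\end{proposition}

\begin{proof}
Decreasing $p$, we may assume $n-2<2p<n-1$. We work in the asymptotic chart. Let
$\zeta$ be a smooth function which is $0$ on $B_2^+$ and $1$ outside $B_3^+$, and
regard $q=\zeta(g-\delta)$ as a tensor on all of $\Rn$. For large $L$ put
\[
w=\zeta U_L+(1-\zeta)U_L(0),
\]
extended to the rest of $N$ by the constant $U_L(0)$.

On $B_3^+$ we have $U_L=O(L^{(2-n)/2})$ and
$|U_L-U_L(0)|+|\nabla U_L|=O(L^{-n/2})$. So the compact part of $N$, and likewise
$B_3^+$, contributes $O(L^{1-n})$ to each integral in the next display. The terms
quadratic in $q$ are $O(L^{-2p})$ by scaling, since $|q|\leq C|y|^{-p}$ and
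$2p<n-1$. Consequently
\begin{align*}
E_g[w]-E_*&=-c_n\int_{\Rn}q_{ij}\Big(\pa_iU_L\pa_jU_L
-\frac12|\nabla U_L|^2\delta_{ij}\Big)dy+O(L^{-2p}),\\
\V_g[w]-\V_*&=\frac12\int_{\Rn}q_{jj}U_L^{\frac{2n}{n-2}}dy+O(L^{-2p}),\\
\Sa_g[w]-\Sa_*&=\frac12\int_{\R^{n-1}}q_{\alpha\alpha}U_L^{\frac{2(n-1)}{n-2}}dx
+O(L^{-2p}).
\end{align*}
The last two differences are $O(L^{-p})$. Expand $\Phi$ to first order by
\eqref{eq:Phi}, and use \eqref{eq:einstein} and the boundary condition in
\eqref{eq:bubble}. Up to an error $O(L^{-2p})$, we obtain
\begin{align}
E_g[w]&-\Phi\big(\V_g[w],\Sa_g[w]\big)\notag\\
&=-\int_{\Rn}q_{ij}\big(\pa_i\pa_j(U_L^2)-\Delta(U_L^2)\delta_{ij}\big)dy
+\int_{\R^{n-1}}q_{\alpha\alpha}\pa_n(U_L^2)\,dx\notag\\
&=-\int_{\Rn}\mathcal R\,U_L^2\,dy-\int_{\R^{n-1}}\mathcal H\,U_L^2\,dx,
\label{eq:linear}
\end{align}
where
\[
\mathcal R=\pa_i\pa_jq_{ij}-\Delta q_{jj},\qquad
\mathcal H=2\pa_\alpha q_{\alpha n}-\pa_nq_{\alpha\alpha}.
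\]
The second equality is an integration by parts. The terms on $\{|y|=R\}$ are
$O(R^{2-n-p})$ and disappear as $R\to\infty$.

Near infinity, $\mathcal R$ and $\mathcal H$ are the linearizations at $\delta$ of
$R_g$ and $2(n-1)h_g$. As these curvatures vanish, $\mathcal R=O(|y|^{-2p-2})$ and
$\mathcal H=O(|x|^{-2p-1})$. Both are therefore integrable. The divergence theorem
on $B_R^+$, and then on its flat face, gives
\[
\int_{\Rn}\mathcal R\,dy+\int_{\R^{n-1}}\mathcal H\,dx=m(g)
\]
by Definition \ref{def:mass}. Moreover, $L^{n-2}U_L(y)^2=U(y/L)^2$ converges
boundedly to $U(0)^2$. By \eqref{eq:linear}, dominated convergence and $2p>n-2$,
\[
\lim_{L\to\infty}L^{n-2}\Big(E_g[w]-\Phi\big(\V_g[w],\Sa_g[w]\big)\Big)
=-U(0)^2\,m(g)<0 .
\]

Fix a large $L$. Since $w=O(|y|^{2-n})$ and $\nabla w=O(|y|^{1-n})$, the strict
inequality persists when $w$ is cut off at a sufficiently large radius. Write
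$g=G^{4/(n-2)}g_0$. By conformal invariance, the product of $G$ with the truncated
$w$ is a smooth function on $M$ satisfying \eqref{eq:goal} for the metric $g_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $Y(M,\pa M)\leq0$, there are functions with $\V_{g_0}[u]=1$ whose energy is
below any given positive number. Since $a>0$, it follows that
$Y_{a,b}(M,\pa M)\leq0<Y_{a,b}(S^n_+,S^{n-1})$. Let $Y(M,\pa M)>0$. If
$\Z\neq\pa M$, apply Proposition \ref{prop:local}. If $m(\bar g_{x_0})>0$ for some
$x_0\in\Z$, apply Proposition \ref{prop:mass} with $g=\bar g_{x_0}$.
\end{proof}

\end{document}
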